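\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introthm}{Theorem}
\newtheorem*{introprop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation\c@theorem\makeatother
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
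\newcommand{\bS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\adm}{\rightarrowtail}
\newcommand{\reach}[1]{\rightsquigarrow_{#1}}

\begin{document}
\title{Power operations and chromatic height in equivariant cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and $R$ be a commutative ring $G$-spectrum with norms indexed by a transfer system. We determine exactly which chromatic heights can occur simultaneously for the geometric fixed points of $R$. This is an equivariant form of Hahn's theorem, together with its converse. The constraints follow from the power operations alone, and we realize every function that obeys them by a structured ring spectrum. For ultra-commutative global ring spectra, we show that height $n$ at a group $H$ forces height at least $n-r$ at a group $L$ precisely when $L$ is a subquotient of $H\times B$ for an abelian $p$-group $B$ of rank at most $r$. This gives a classification on any finite set of groups and on the class of all abelian groups. We also show that infinite families of groups impose further constraints on mod $p$ homology.
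\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Power operations restrict which cohomology theories can be commutative. Chromatic homotopy theory provides a clear instance of this. The Morava $K$-theories $K(n)$ that see a ring spectrum can form a very irregular set. However, Hahn \cite{Hahn} proved that a $K(n)$-acyclic $H_\infty$-ring is also $K(n+1)$-acyclic. An $H_\infty$-ring therefore has a well-defined \emph{height}: the supremum of the finite $n$ for which it is not $K(n)$-acyclic, or $-1$ if there are none.

A ring $G$-spectrum $R$ has one ring of geometric fixed points $\Phi^HR$ for each subgroup $H\le G$. In place of a single height we thus have a height function. For compact $G$-spectra, the analogous functions are governed by the Balmer spectrum. Its study was begun in \cite{BS}, continued in \cite{BHN,KL}, and recently completed in \cite{BHLM}. The goal of this paper is to solve the corresponding problem for commutative rings.

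The operations that relate different subgroups are the additive power operations that commute with transfers. Bonventre, Guillou, and Stapleton \cite{BGS} construct a transfer ideal $\underline J$ for which the reduced power operation $P_p/\underline J$ is a map of Green functors. If $R$ is a $G_\infty$-ring in global spectra, this ideal is generated by transfers from subgroups of $H\times\Sigma_p$ whose intersection with $\Sigma_p$ is intransitive. These transfers vanish in the geometric fixed points for $H\times C_p$, so we obtain a composite
\[
\pi_0^HR\xrightarrow{\ P_p/\underline J\ }\pi_0^{H\times\Sigma_p}(R)/\underline J\longrightarrow\pi_0\Phi^{H\times C_p}R.
\]
It is induced by a map $\Phi^HR\to\Phi^{H\times C_p}R$. More generally, every norm from $K$ to $H$ gives a \emph{geometric norm} $\Phi^KR\to\Phi^HR$.

In \cite{BGS} it is also asked how the norms of an $N_\infty$-ring interact with the power operations of its underlying $H_\infty$-ring. We give a complete answer at the level of chromatic height. The interaction is already visible for a cyclic group.

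\begin{introprop}
Let $G=C_{p^2}$, and consider commutative ring $G$-spectra that have norms from the trivial subgroup to $C_p$ and to $C_{p^2}$. A triple $(h_0,h_1,h_2)$ occurs as the heights at $e$, $C_p$, and $C_{p^2}$ of such a ring if and only if
\[
h_0\ge h_1,\qquad h_0\ge h_2,\qquad h_1\ge h_2-1.
\]
\end{introprop}

The first two inequalities come directly from geometric norms. The third says that the missing norm, from $C_p$ to $C_{p^2}$, still has its effect up to a loss of one height.

To state the general result, we keep track of mod $p$ homology as well. Write $K(0)=H\Q$, $K(\infty)=H\F_p$, and $\Nb=\{0,1,\dots,\infty\}$. The \emph{support} of a spectrum $X$ is
\[
\supp X=\{n\in\Nb\mid K(n)\wedge X\ne0\},
\]
and we put $S_R(H)=\supp\Phi^HR$. We call $S\subseteq\Nb$ a \emph{Hahn set} if its finite elements form an initial segment, and if it contains $\infty$ whenever it contains every finite $n$. Given a transfer system on $G$, we write $K\adm H$ if it admits the norm from $K$ to $H$. The following is the equivariant case of Theorem~\ref{thm:main}.

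\begin{introthm}
Fix a finite group $G$ and a transfer system on $G$. A conjugation-invariant function $S$ from the subgroups of $G$ to the subsets of $\Nb$ has the form $S_R$, for a commutative ring $G$-spectrum $R$ with these norms, if and only if the following conditions hold.
\begin{enumerate}
\item Each $S(H)$ is a Hahn set.
\item Suppose that $K\adm H$, that $K\trianglelefteq L\le H$, and that $L/K$ is an abelian $p$-group of rank $r\ge0$. If $n\in S(H)$ and $r\le n<\infty$, then $n-r\in S(L)$. If $\infty\in S(H)$ and $L/K$ is elementary abelian, then $\infty\in S(L)$.
\end{enumerate}
The same functions arise if the ring structure is given only in the homotopy category, in the $H_\infty$ sense.
\end{introthm}

The method applies equally to global spectra, where heights at unrelated-looking groups become linked. For example, at $p=2$ the heights of an ultra-commutative ring at $D_8$ and at $Q_8$ differ by at most one. The next result combines Theorem~\ref{thm:main}, Corollary~\ref{cor:smith}, and Proposition~\ref{prop:abelian}, all of which hold for any global transfer system.

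\begin{introthm}
Let $H$ and $L$ be finite groups, and let $0\le m,n<\infty$. The implication
\[
K(n)\wedge\Phi^HR\ne0\quad\Longrightarrow\quad K(m)\wedge\Phi^LR\ne0
\]
holds for all ultra-commutative rings $R$ if and only if $L$ is a subquotient of $H\times B$ for some abelian $p$-group $B$ of rank at most $n-m$. For $m=n=\infty$, it holds if and only if $L$ is a subquotient of $H\times B$ for some elementary abelian $p$-group $B$. The same is true for $G_\infty$-rings.

Moreover, consider a function with values in Hahn sets, defined on a finite set of groups or on all finite abelian groups. If it obeys these implications, then it is the restriction of $S_R$ for an ultra-commutative ring $R$.
\end{introthm}

One might expect the last statement to hold for the class of all finite groups. This is false, as we prove in Theorem~\ref{thm:infinite}.

\begin{introthm}
For each prime $p$, there are finite groups $L$ and $H_1,H_2,\dots$ with the following properties. For each $j$, there is an ultra-commutative ring $R$ with $\infty\in S_R(H_i)$ for all $i\le j$ and $\Phi^LR=0$. However, if $R$ is a $G_\infty$-ring with $\infty\in S_R(H_j)$ for infinitely many $j$, then $\infty\in S_R(L)$.
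\end{introthm}

The necessity of our inequalities comes from combining a geometric norm with a Tate construction. For the converse, we construct the cofree normed ring on a nonequivariant $E_\infty$-ring placed at a given group, and we calculate all of its geometric fixed points.

\begin{remark}
Several ingredients are known. The fact that a norm from $K$ to $H$ transports vanishing from $\Phi^KR$ to $\Phi^HR$ underlies the study of localizations that preserve norms \cite{Hill,Carrick}. The heights of the geometric fixed points of Borel Lubin--Tate theory were calculated for abelian groups in \cite[Theorem 3.5]{BHN}. The lower bound on Tate constructions of $E_\infty$-rings is due to \cite{CMNN} for $C_p$ and to \cite[Theorem 9.8]{BSY} for abelian groups; we need an $H_\infty$ version of it. The rational part of our classification follows from the algebraic models of Wimmer \cite{Wimmer} and of Balderrama, Davies, and Linskens \cite{BDL}. We rely on the latter paper for the coherence of geometric norms.
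\end{remark}

\begin{remark}
We do not obtain a classification on all finite groups at once. The extra constraint in the third theorem concerns $K(\infty)$. We do not know whether infinite families of groups also impose extra constraints at finite heights.
\end{remark}

\subsection{Conventions}
\begin{itemize}
\item Groups of equivariance are finite, and the prime $p$ is fixed. Equivariant spectra are genuine, and global spectra are taken for the family of finite groups.
\item The rank of an abelian $p$-group is its minimal number of generators. The trivial group is elementary abelian of rank $0$.
\item A \emph{unital map} is a map of spectra under $\bS$. It need not be multiplicative.
\item For $1\le n<\infty$, we write $E_n$ for a Lubin--Tate theory of height $n$. We put $E_0=H\Q$.
\item Ordinary cohomology has coefficients in $\F_p$.
\end{itemize}

\subsection{Organization}
Section~\ref{sec:Borel} treats Borel theories. The chromatic input is in Section~\ref{sec:tate}, and Section~\ref{sec:groups} constructs the $p$-groups needed for the third theorem. In Section~\ref{sec:normed}, we prove the inequalities, construct the cofree rings, and deduce the main results. Section~\ref{sec:examples} contains examples.

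\section{The Borel equivariant case}\label{sec:Borel}

The purpose of this section is to bound the supports of Tate constructions from above and from below. We also show that the vanishing behind the upper bound is not uniform in the group.

\subsection{Supports}\label{sec:supports}

We will use the following observation throughout.

\begin{lemma}\label{lem:unital}
If $X\to Y$ is a unital map between ring spectra, then $\supp Y\subseteq\supp X$.
\end{lemma}

\begin{proof}
The ring spectrum $K(n)\wedge Y$ vanishes if its unit is null, and this unit factors through $K(n)\wedge X$.
\end{proof}

\begin{proposition}\label{prop:hahn}
If the support of a ring spectrum contains every finite $n$, then it contains $\infty$. The support of an $H_\infty$-ring is a Hahn set.
\end{proposition}

\begin{proof}
Suppose that $H\F_p\wedge X=0$. The spectrum $H\F_p$ is the colimit of the spectra $P(k)=BP/(p,v_1,\dots,v_{k-1})$, so the unit of $P(k)\wedge X$ is null for some $k$. There is a unital map $P(k)\to K(n)$ for $k\le n<\infty$, so $K(n)\wedge X=0$ for these $n$. The second claim now follows from Hahn's theorem \cite{Hahn}, whose height zero case is due to \cite{MNN1}.
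\end{proof}

We refer to the $E_\infty$-rings $E_n$, $H\F_p$, and $MU_{(p)}$ as \emph{test rings}. Their supports are $\{0,\dots,n\}$, $\{\infty\}$, and $\Nb$. For each Hahn set $S$, fix a set $\cA(S)$ of at most two test rings whose supports have union $S$.

\begin{definition}
Let $S$ be a Hahn set and $B$ be an abelian $p$-group of rank $r$. The Hahn set $S[B]$ has as its finite elements the numbers $n-r$, for $n\in S$ with $r\le n<\infty$. It contains $\infty$ exactly when $S=\Nb$, or when $\infty\in S$ and $B$ is elementary abelian.
\end{definition}

\subsection{Geometric fixed points of Borel theories}\label{sec:tate}

For a spectrum $X$ with an action of a group $Q$, let $X^{\tau Q}$ denote the geometric $Q$-fixed points of the associated Borel $Q$-spectrum. If $W$ is the reduced complex regular representation of $Q$, then
\begin{equation}\label{eq:tau}
X^{\tau Q}\simeq\colim_k\,(S^{kW}\wedge X)^{hQ}.
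\end{equation}
This functor is lax symmetric monoidal, and it is the identity when $Q$ is trivial. If no action on $X$ is specified, we use the trivial one. When $X$ is an algebra over a complex oriented ring with trivial action, \eqref{eq:tau} says that $\pi_*X^{\tau Q}$ is obtained from $\pi_*X^{hQ}$ by inverting the Euler class $e$ of $W$.

The next lemma is a version for modules of \cite[Theorem 3.5]{BHN}.

\begin{lemma}\label{lem:flat}
Let $E=E_n$ with $n\ge1$, let $M$ be a $K(n)$-local $E$-module, and let $Q$ be an abelian $p$-group of rank $r$. Then $m\in\supp M^{\tau Q}$ if and only if $m\in\supp M$ and $m\le n-r$.
\end{lemma}

\begin{proof}
All $E$-modules are $K(m)$-acyclic for $n<m\le\infty$, so assume that $m\le n$. By \cite[Section 5]{HKR}, $E^*(BQ)$ is even and finite free over $E^*$. The ring $E^0(BQ)$ represents homomorphisms from the dual group $Q^\vee$ to the $p$-divisible group $\mathbb G$ of $E$. By the Thom isomorphism, the $K(n)$-localization of $E\wedge BQ^{-kW}$ is a finite free $E$-module. Hence \eqref{eq:tau} gives $M^{\tau Q}\simeq M\wedge_EE^{\tau Q}$. Since $E^0(BQ)[e^{-1}]$ is flat over $E^0$, we have
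\[
\pi_*(K(m)\wedge M^{\tau Q})\cong\pi_*(K(m)\wedge M)\otimes_{E^0}E^0(BQ)[e^{-1}].
\]
The first factor is a module over $\pi_*(K(m)\wedge E)$. It is therefore supported at primes of $E^0$ where the formal group has height exactly $m$.

Over a geometric point of height $m$, the group of points of $\mathbb G$ is $(\Q_p/\Z_p)^{n-m}$. The class $e$ is the product of the Euler classes of the nontrivial characters, so it is nonzero at a homomorphism $Q^\vee\to(\Q_p/\Z_p)^{n-m}$ exactly when that homomorphism is injective. Thus the fiber of $E^0(BQ)[e^{-1}]$ at such a point is nonzero if and only if $r\le n-m$. The claim follows, since flat local homomorphisms are faithfully flat.
\end{proof}

\begin{proposition}\label{prop:lower}
If $A$ is an $H_\infty$-ring and $Q$ is an abelian $p$-group, then $(\supp A)[Q]\subseteq\supp A^{\tau Q}$.
\end{proposition}

\begin{proof}
We may assume that $r=\rk Q$ is positive. Let $n\in\supp A$ with $r\le n<\infty$. Then $M=L_{K(n)}(E_n\wedge A)$ is an $H_\infty$-ring with $n\in\supp M$. Proposition~\ref{prop:hahn} gives $n-r\in\supp M$, and Lemma~\ref{lem:flat} gives $n-r\in\supp M^{\tau Q}$. Now apply Lemma~\ref{lem:unital} to $A^{\tau Q}\to M^{\tau Q}$. If $\supp A=\Nb$, then $\infty\in\supp A^{\tau Q}$ by the first part of Proposition~\ref{prop:hahn}.

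Finally, suppose that $\infty\in\supp A$ and $Q$ is elementary abelian. The unit of $H\F_p\wedge A$ is nonzero, so it has an $H\F_p$-linear retraction. This gives a unital map $A\to H\F_p$, and hence a unital map $A^{\tau Q}\to H\F_p^{\tau Q}$. The target is a nonzero $H\F_p$-algebra, as $e$ is not nilpotent in $H^*(BQ)$.
\end{proof}

For the upper bound we must allow a twist. Given a homomorphism $f\colon\Gamma\to Q$, let $F_f$ be the fiber of $B\Gamma\to BQ$, with its $Q$-action. For an $E_\infty$-ring $A$, put
\[
T(f,A)=(A^{F_f})^{\tau Q}.
\]

\begin{proposition}\label{prop:upper}
Let $A$ be a test ring, and suppose that $T(f,A)\ne0$. Then $\Gamma$ has an abelian $p$-subgroup $B$ such that $f(B)=Q$ and $\supp T(f,A)\subseteq(\supp A)[B]$. If $A=H\F_p$, then $B$ can be taken to be elementary abelian.
\end{proposition}

\begin{proof}
By \eqref{eq:tau}, $T(f,A)\simeq\colim_k(S^{kf^*W}\wedge A)^{h\Gamma}$. The space $S^{\infty f^*W}$ is a model for $\widetilde E\mathcal F$, where $\mathcal F$ is the family of subgroups of $\Gamma$ that do not surject onto $Q$. So $T(f,A)$ is the $\Gamma$-fixed point spectrum of the smash product of $\widetilde E\mathcal F$ with the Borel theory of $A$.

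The Borel theory of a $p$-local complex oriented ring is nilpotent for the family of abelian $p$-subgroups. That of $H\F_p$ is nilpotent for the family of elementary abelian $p$-subgroups \cite[Section 5]{MNN2}. Hence $T(f,A)$ vanishes unless a subgroup $B$ in the relevant family surjects onto $Q$. In that case $Q$ is an abelian $p$-group, and after shrinking $B$ we may assume that $\rk B=\rk Q$.

Now $T(f,A)$ is an algebra over $A^{\tau Q}$. If $A=E_n$ with $n\ge1$, the bound on its support follows from Lemma~\ref{lem:flat}. If $A=E_0$, it follows because $H\Q^{\tau Q}=0$ for nontrivial $Q$. If $A=H\F_p$, the support is contained in $\{\infty\}$. If $A=MU_{(p)}$, there is nothing to prove.
\end{proof}

\subsection{A family of $p$-groups}\label{sec:groups}

Suppose that $\varepsilon\colon N\to C_p$ is a non-split surjection, and let $y\in H^2(BN)$ be the inflation of a generator of $H^2(BC_p)$. Proposition~\ref{prop:upper} says that $y$ is nilpotent. We now show that its order of nilpotence can be arbitrarily large, even if the failure to split is always witnessed by one central subgroup of order $p$. This subsection is used only for Theorem~\ref{thm:infinite}.

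\begin{proposition}\label{prop:groups}
For each $j\ge1$, there are a finite $p$-group $N$, a surjection $\varepsilon\colon N\to C_p$, and a central subgroup $Z\le\ker\varepsilon$ of order $p$ such that
\begin{enumerate}
\item[(i)] $Z\le\langle x^{p^2}\rangle$ for every $x\in N\setminus\ker\varepsilon$, and
\item[(ii)] $y^j\ne0$ in $H^*(BN)$.
\end{enumerate}
\end{proposition}

We first record how little cohomology is lost in an extension of wreath product type.

\begin{lemma}\label{lem:wreath}
Let $\widehat G\to G\to V$ be surjections of finite groups, and let $I$ be a finite $V$-set with stabilizers of order at most $p$. Suppose that the kernel of $\widehat G\to G$ is a power $U^I$, and that conjugation by $\widehat G$ permutes the factors according to the action of $V$ on $I$. Let $u\in H^d(BG)$ inflate to zero in $H^d(B\widehat G)$. If $c\in H^*(BV)$ restricts to zero on all subgroups of order at most $pd$, then $c^du=0$ in $H^*(BG)$.
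\end{lemma}

\begin{proof}
Consider the Lyndon--Hochschild--Serre spectral sequence of $\widehat G\to G$. By the K\"unneth theorem, $H^q(BU^I)$ is a sum indexed by the functions $\delta\colon I\to\mathbb N$ with total $q$, and $G$ permutes the summands. Suppose that $0<q<d$. The stabilizer of $\delta$ in $V$ preserves a nonempty subset of $I$ with at most $q$ elements, so it has order at most $pq$. By Shapiro's lemma, $c$ annihilates the row $E_2^{*,q}$, and hence this row on every page.

It follows that $c$ annihilates the kernel of $E_s^{*,0}\to E_{s+1}^{*,0}$ for $2\le s\le d$. The class $u$ is zero in $E_{d+1}^{d,0}$, and so $c^{d}u=0$ in $E_2^{*,0}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:groups}]
Let $V$ be an $\F_p$-vector space of large dimension, let $\varepsilon\colon V\to\F_p$ be a nonzero linear form, and let $M=\ker\varepsilon$. We build $N$ from $V$ by two extensions.

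\emph{The first extension.} For each $w\in V$ with $\varepsilon(w)=1$, put
\[
G_w=\{(\phi,v)\in(\Z/p^2)^M\rtimes M\mid\phi\text{ is constant modulo }p\}.
\]
Map $G_w$ onto $V$ by $(\phi,v)\mapsto\bar\phi w+v$, where $\bar\phi\in\F_p$ is the reduction of $\phi$. The kernel is the permutation module on $V/\langle w\rangle\cong M$. An element lying over a generator of $\langle w\rangle$ has the form $(\phi,0)$ with $\bar\phi\ne0$, so its $p$th power is nontrivial.

Let $G$ be the fiber product over $V$ of all the $G_w$. The kernel $X$ of $G\to V$ is a permutation $\F_p[V]$-module on a set with stabilizers of order $p$. If $x\in G$ and $\varepsilon(x)\ne0$, then $x^p$ is a nonzero element of $X$.

\emph{A cover of $X$.} The idea of this step comes from Scoppola's work on Frobenius--Wielandt complements \cite{Scoppola}. If $va=sa$ with $v\in V$, $s\in\F_p^\times$, and $0\ne a\in X$, then $s^p=1$ and so $s=1$. We may therefore choose, orbit by orbit, a $V$-invariant function $\lambda\colon X\to\F_p$ that vanishes only at $0$ and satisfies $\lambda(sa)=s\lambda(a)$.

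The reduced polynomial representing $\lambda$ has no constant term, and its monomials have degree $1$ modulo $p-1$. Choose a power $q$ of $p$ with $q>(p-1)\dim X$. Using the identity $t^p=t$, we can represent $\lambda$ by a homogeneous polynomial of degree $q$. So there is a linear form $\ell$ on $X^{\otimes q}$ with $\ell(a^{\otimes q})=\lambda(a)$.

Let $\mathfrak a$ be the quotient of the tensor algebra on $X$ by $\ker\ell$ and by all degrees above $q$. The group $\widehat X=1+\mathfrak a_{>0}$ surjects onto $X$ by taking the term of degree one. Its kernel $U$ contains the central element $z=1+b$ of order $p$, where $b\in\mathfrak a_q$ is determined by $\ell(b)=1$. If $g\in\widehat X$ lies over $a\in X$, then
\begin{equation}\label{eq:power}
g^q=1+(g-1)^q=z^{\lambda(a)}.
\end{equation}

\emph{The second extension.} The Kaloujnine--Krasner embedding $G\to X\wr V$ is a homomorphism over $V$. It sends $a\in X$ to the tuple of its $V$-translates. Let $N$ be the preimage of $G$ in $\widehat X\wr V$. The kernel of $N\to G$ is $U^V$, and $V$ permutes the factors freely. Let $Z$ be generated by the constant tuple $(z,\dots,z)$, which is central.

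If $x\in N$ and $\varepsilon(x)\ne0$, then $x^p\in\widehat X^V$ lies over the tuple of translates of some nonzero $a\in X$. By \eqref{eq:power} and the invariance of $\lambda$, the element $x^{pq}$ is the constant tuple on $z^{\lambda(a)}$. This proves (i).

\emph{Cohomology.} Given $d$, let $s$ be minimal with $p^s>pd$, and choose a surjection $V\to\F_p^s$. Let $c_d\in H^*(BV)$ be the product of the Bocksteins of the nonzero linear forms on $\F_p^s$. This class restricts to zero on subgroups of order at most $pd$, since they do not surject onto $\F_p^s$. Its degree depends only on $d$.

Put $d_1=2j$, and let $d_2$ be the degree of $c_{d_1}^{d_1}y^j$. These numbers depend only on $j$, so we may take $V$ large enough for both $c_{d_1}$ and $c_{d_2}$ to be defined. Suppose that $y^j=0$ in $H^*(BN)$. Applying Lemma~\ref{lem:wreath} to $N\to G$ and then to $G\to V$ gives
\[
c_{d_2}^{d_2}\,c_{d_1}^{d_1}\,y^j=0\quad\text{in }H^*(BV).
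\]
But this is a product of nonzero elements in the polynomial subring generated by the Bocksteins of linear forms. This contradiction proves (ii).
\end{proof}

\section{Normed rings and their supports}\label{sec:normed}

We now treat equivariant and global rings in parallel. After recalling the framework, we prove the inequalities in Section~\ref{sec:ineq} and construct the rings showing that they are sharp in Section~\ref{sec:cofree}. The last two subsections contain the main theorems.

\subsection{Reminder on normed rings}\label{sec:reminder}

A \emph{transfer system} on $G$ is a partial order $\adm$ on the subgroups of $G$ that refines inclusion and is closed under conjugation and restriction. These index the norms of $N_\infty$-operads \cite{BH}. A \emph{global transfer system} is such a relation on all finite groups that is closed under taking preimages along arbitrary homomorphisms \cite{Barrero}. We call the inclusion $K\le H$ \emph{admissible} if $K\adm H$. We work in one of two settings.

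\begin{itemize}
\item \emph{The equivariant setting.} We fix $G$ and a transfer system on it. Let $\cS$ be the category of spans of finite $G$-sets whose forward leg is admissible on each orbit. We regard a $G$-set as a groupoid by taking homotopy orbits. Let $\cC$ be the category of $G$-orbits and admissible maps. We denote the object $G/H$ by $H$.
\item \emph{The global setting.} We fix a global transfer system. Let $\cS$ be the category of spans of finite groupoids whose forward leg is admissible on each component. Let $\cC$ be the category of spans $BK\leftarrow BK'\to BH$ whose backward leg is surjective on $\pi_1$ and whose forward leg is an admissible inclusion. We denote the object $BH$ by $H$.
\end{itemize}

In both settings there is a diagram of $\infty$-categories $\Sp_\bullet$ on $\cS$ with $\Sp_{BH}=\Sp^H$. Backward maps act by restriction and inflation, and forward maps act by norms and smash products. Call a section of a diagram on $\cS$ \emph{restrictive} if it is cocartesian over the backward faithful maps.

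Following \cite{LLP,BDL}, we define a \emph{normed ring} to be a restrictive section of $\Sp_\bullet$. For the minimal transfer systems, these are the $E_\infty$-rings in $G$-spectra and in global spectra. For the maximal ones, they are the strictly commutative ring $G$-spectra and the ultra-commutative rings of \cite{Schwede}; see \cite{LLP} and \cite[Section 2]{BDL}.

The forgetful functor from normed rings to $G$-spectra, or to global spectra, preserves limits and filtered colimits, and it has a left adjoint. Write $\mathbb T$ for the resulting monad. The initial normed ring is $\mathbb T0=\bS$.

\begin{definition}
An \emph{$H_\infty$-normed ring} is an algebra over $\mathbb T$ in the homotopy category.
\end{definition}

For the minimal transfer system on $G$, these are the $H_\infty$-ring $G$-spectra of \cite{BGS}. For the maximal global transfer system, they are the $G_\infty$-rings. Every normed ring has an underlying $E_\infty$-ring, so $\mathbb T$ receives a map from the free $E_\infty$-ring monad. The functor $\Phi^H$ commutes with the latter monad, as it is symmetric monoidal and preserves colimits. Thus $\Phi^HR$ is an $H_\infty$-ring whenever $R$ is an $H_\infty$-normed ring.

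For a finite groupoid $X$, let $\Orb_X^\simeq$ be the groupoid of faithful maps from a connected groupoid to $X$, and put $\cD(X)=\Fun(\Orb_X^\simeq,\Sp)$. Thus
\[
\cD(BL)\simeq\prod_{(K\le L)}\Fun(BW_LK,\Sp),
\]
where the product is over conjugacy classes and $W_LK$ is the Weyl group. We use the following result. The global case is \cite[Theorem 3.5, Proposition 4.6, and Theorem 4.7]{BDL}, and the equivariant case is the variant for partially normed $G$-rings in the same paper.

\begin{theorem}[Balderrama--Davies--Linskens]\label{thm:BDL}
The categories $\cD(X)$ form a diagram on $\cS$, in which a backward faithful map acts by precomposition. The geometric fixed point functors, with their Weyl group actions, form a natural transformation $\Phi\colon\Sp_\bullet\to\cD$. The $\infty$-category of restrictive sections of $\cD$ is equivalent to $\Fun(\cC,\CAlg)$. Under this equivalence, the section corresponding to $D$ has value $(D(K))_{(K\le L)}$ at $BL$.
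\end{theorem}

In particular, a normed ring $R$ determines a functor $\Phi R\colon\cC\to\CAlg$ with value $\Phi^HR$ at $H$. Its structure maps are the geometric norms and, in the global setting, the inflations.

\subsection{The inequalities}\label{sec:ineq}

The following relation governs the supports of normed rings.

\begin{definition}\label{def:reach}
Let $B$ be an abelian $p$-group. We write $H\reach{B}L$ in the following situations.
\begin{itemize}
\item In the equivariant setting: after replacing $H$ by a conjugate, we have $L\le H$, and there is $K\trianglelefteq L$ with $K\adm H$ and $L/K\cong B$.
\item In the global setting: there is a subgroup $P\le H\times B$ that projects onto $B$, satisfies $P\cap H\adm H$, and has $L$ as a quotient.
\end{itemize}
\end{definition}

For the maximal global transfer system, $L$ is a subquotient of $H\times B$ if and only if $H\reach{B'}L$ for some subgroup $B'\le B$.

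\begin{lemma}\label{lem:norm}
Let $K\trianglelefteq P$, and put $Q=P/K$. Let $P\to H$ be a homomorphism whose restriction to $K$ is an admissible inclusion. In the equivariant setting, assume that $P\to H$ is an inclusion of subgroups of $G$. Then, for any $H_\infty$-normed ring $R$, there is a map
\[
\nu\colon\Phi^KR\longrightarrow\Phi^HR
\]
under $\bS$ in $\Fun(BQ,\Sp)$. Here the source has the Weyl group action and the target has the trivial action.
\end{lemma}

\begin{proof}
In the equivariant setting, the map $G/K\to G/H$ factors through $G/P$, so it is invariant under $Q$. In the global setting, $Q$ acts on $BK$ with homotopy orbits $BP$, and $BP\to BH$ exhibits $BK\to BH$ as invariant. In either case we obtain a functor $BQ\to\cC_{/H}$. By Theorem~\ref{thm:BDL}, the geometric norm $\Phi^KR'\to\Phi^HR'$ is a $Q$-equivariant $E_\infty$-map, naturally in the normed ring $R'$.

For any $G$-spectrum or global spectrum $X$, we therefore have a natural $Q$-equivariant map
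\[
\nu_X\colon\Phi^KX\longrightarrow\Phi^K\mathbb TX\longrightarrow\Phi^H\mathbb TX.
\]
Let $\mu\colon\mathbb TR\to R$ be the structure map, and put $\nu=\Phi^H(\mu)\circ\nu_R$.

It remains to check the unit. The unit $u\colon\bS\to R$ is a map of $\mathbb T$-algebras in the homotopy category. So $\mu\circ\mathbb Tu\simeq u\circ\mu_\bS$, where $\mu_\bS\colon\mathbb T\bS\to\bS$ is the structure map of $\bS$. By naturality,
\[
\nu\circ\Phi^K(u)\simeq\Phi^H(u)\circ\Phi^H(\mu_\bS)\circ\nu_\bS.
\]
Since $\mu_\bS$ is a map of normed rings, $\Phi^H(\mu_\bS)\circ\nu_\bS$ is the geometric norm of $\bS$. This is a $Q$-equivariant $E_\infty$-map $\bS\to\bS$, and so it is the identity.
\end{proof}

If $X$ is a $P$-spectrum and $Q=P/K$, then Borel completion of the $Q$-spectrum $\Phi^KX$ gives a lax symmetric monoidal transformation
\begin{equation}\label{eq:borel}
\Phi^PX\simeq\Phi^Q\Phi^KX\longrightarrow(\Phi^KX)^{\tau Q}.
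\end{equation}

\begin{proposition}\label{prop:necessary}
Let $R$ be an $H_\infty$-normed ring. Then each $S_R(H)$ is a Hahn set, and $S_R(H)[B]\subseteq S_R(L)$ whenever $H\reach{B}L$.
\end{proposition}

\begin{proof}
The first claim is Proposition~\ref{prop:hahn}. For the second, take $P=L$ in the equivariant setting, and take $K=P\cap H$ in the global setting. In both cases $P/K\cong B$. Inflation, \eqref{eq:borel}, and Lemma~\ref{lem:norm} give unital maps
\[
\Phi^LR\longrightarrow\Phi^PR\longrightarrow(\Phi^KR)^{\tau B}\longrightarrow(\Phi^HR)^{\tau B}.
\]
The result follows from Lemma~\ref{lem:unital} and Proposition~\ref{prop:lower}.
\end{proof}

\subsection{Cofree normed rings}\label{sec:cofree}

Rationally, the functor $\Phi$ from normed rings to $\Fun(\cC,\CAlg)$ is an equivalence \cite{Wimmer,BDL}. Integrally, we will see that it still has a computable right adjoint.

\begin{proposition}\label{prop:rho}
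The functor $\Phi$ from normed rings to $\Fun(\cC,\CAlg)$ has a right adjoint $\rho$. For every $D\colon\cC\to\CAlg$ and every $L$, there is an equivalence of spectra
\[
\Phi^L\rho(D)\simeq\prod_{K\trianglelefteq L}D(K)^{\tau(L/K)}.
\]
\end{proposition}

\begin{proof}
Each functor $\Phi_X\colon\Sp_X\to\cD(X)$ preserves colimits, so it has a right adjoint $\rho_X$. The transformation $\Phi$ is a map of cocartesian fibrations over $\cS$ that preserves cocartesian edges. By the dual of \cite[Proposition 7.3.2.6]{HA}, the functors $\rho_X$ assemble into a right adjoint relative to $\cS$. This induces an adjunction between the categories of all sections.

We claim that the right adjoint preserves restrictive sections. For a faithful map $f\colon Y\to X$, we must show that $f^*\rho_X\to\rho_Yf^*$ is an equivalence. Passing to left adjoints, we must show that $f_!\Phi_Y\to\Phi_Xf_!$ is an equivalence. On $\Sp_\bullet$, the functor $f_!$ is induction. On $\cD$, it sums over the fibers of the finite covering $\Orb_Y^\simeq\to\Orb_X^\simeq$. Both commute with base change along faithful maps. So it suffices to take $X=BK$, to evaluate at the identity of $BK$, and to assume that $Y$ is connected. If $f$ is an equivalence, the claim is clear. Otherwise both sides vanish, since $\Phi^K$ annihilates spectra induced from proper subgroups. Theorem~\ref{thm:BDL} now gives the functor $\rho$, and the underlying $L$-spectrum of $\rho(D)$ is $\rho_{BL}\big((D(K))_{(K\le L)}\big)$.

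To calculate this spectrum, fix $K\le L$, and write $N=N_LK$ and $W=N/K$. The $K$-component of $\Phi_{BL}$ is the composite
\[
\Sp^L\xrightarrow{\ \mathrm{res}\ }\Sp^N\xrightarrow{\ \Phi^K\ }\Sp^W\longrightarrow\Fun(BW,\Sp).
\]
The right adjoints of these functors are coinduction, a fully faithful functor $\Xi_K$, and the formation $b$ of the Borel $W$-spectrum. Hence the underlying $L$-spectrum of $\rho(D)$ is the finite product
\begin{equation}\label{eq:rho}
\prod_{(K\le L)}\mathrm{Coind}_{N_LK}^L\,\Xi_K\,b\,D(K).
\end{equation}
The functor $\Phi^L$ annihilates the factors with $N_LK\ne L$. If $K$ is normal, then $\Phi^L\Xi_K\simeq\Phi^{L/K}\Phi^K\Xi_K\simeq\Phi^{L/K}$. This gives the formula.
\end{proof}

\begin{definition}
For an $E_\infty$-ring $A$, the \emph{cofree normed ring on $A$ at $H$} is
\[
\Psi_H(A)=\rho\big(A^{\cC(-,H)}\big).
\]
\end{definition}

The functor $\Psi_H$ is right adjoint to $\Phi^H$. In particular, there is an $E_\infty$-map $\Phi^H\Psi_H(A)\to A$.

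To use Proposition~\ref{prop:rho}, we need to understand the action of $L/K$ on the finite groupoid $\cC(K,H)$.

\begin{lemma}\label{lem:orbits}
Let $K\trianglelefteq L$ and $Q=L/K$. Let $B\Gamma$ be a component of $\cC(K,H)_{hQ}$, and let $f\colon\Gamma\to Q$ be the induced homomorphism.
\begin{enumerate}
\item[(i)] In the global setting, $\Gamma=W_{L\times H}\Delta$ and $f$ is the projection. Here $\Delta\le L\times H$ is a subgroup that projects onto $K\le L$ and projects isomorphically onto an admissible subgroup of $H$.
\item[(ii)] In either setting, if $B\le\Gamma$ is an abelian $p$-subgroup with $f(B)=Q$, then $H\reach{B}L$.
\end{enumerate}
\end{lemma}

\begin{proof}
First consider the equivariant setting. Here $\cC(K,H)$ is a set, and $\Gamma\le Q$ is the stabilizer of one of its elements. After conjugating $H$, this element is the projection $G/K\to G/H$ for an admissible inclusion. If $f(B)=Q$, then $B=\Gamma=Q$. So $L$ fixes the identity coset of $G/H$, and $L\le H$. This proves (ii).

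Now consider the global setting. The groupoid $BQ$ is the component of $\Orb_{BL}^\simeq$ containing $BK\to BL$. An object of $\cC(K,H)_{hQ}$ is thus a faithful map $BK\to BL$ in this component, together with a span $BK\leftarrow BK'\to BH$ in $\cC$. Every map of connected groupoids factors uniquely as a $\pi_1$-surjection followed by a faithful map. Hence $\cC(K,H)_{hQ}$ is the groupoid of spans $BL\leftarrow BK'\to BH$ whose backward leg has image $K$ and whose forward leg is admissible. Such a span is a faithful map to $B(L\times H)$, or equivalently an orbit $(L\times H)/\Delta$. This proves (i).

For (ii), let $P\le N_{L\times H}\Delta$ be the preimage of $B$. The projection $P\to L$ is surjective, because $\Delta$ surjects onto $K$ and $B$ surjects onto $L/K$. The map $P\to H\times B$ is injective, because $\Delta\to H$ is injective. Its image projects onto $B$ and meets $H$ in the admissible image of $\Delta$.
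\end{proof}

\begin{theorem}\label{thm:cofree}
Let $A$ be a test ring. Then
\[
\supp\Phi^L\Psi_H(A)=\bigcup_{H\reach{B}L}(\supp A)[B].
\]
If $A=H\F_p$ and this set is empty, then $\Phi^L\Psi_H(A)=0$.
\end{theorem}

\begin{proof}
The map $\Phi^H\Psi_H(A)\to A$ shows that $\supp A\subseteq\supp\Phi^H\Psi_H(A)$. Proposition~\ref{prop:necessary} then shows that the left side contains the right side.

By Proposition~\ref{prop:rho}, $\Phi^L\Psi_H(A)$ is a finite product of spectra $T(f,A)$. There is one factor for each $K\trianglelefteq L$ and each component $B\Gamma$ of $\cC(K,H)_{h(L/K)}$. If a factor is nonzero, Proposition~\ref{prop:upper} provides an abelian $p$-subgroup $B\le\Gamma$ surjecting onto $L/K$ with $\supp T(f,A)\subseteq(\supp A)[B]$. This subgroup is elementary abelian if $A=H\F_p$. Lemma~\ref{lem:orbits} gives $H\reach{B}L$, and both claims follow.
\end{proof}

\subsection{The classification}\label{sec:classification}

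Let $\mathcal L$ be a class of objects of $\cC$. We say that a function $S$ from $\mathcal L$ to Hahn sets is \emph{allowable} if $S(H)[B]\subseteq S(L)$ whenever $H,L\in\mathcal L$ and $H\reach{B}L$.

\begin{theorem}\label{thm:main}
In the equivariant setting, let $\mathcal L$ be the set of all subgroups of $G$. In the global setting, let $\mathcal L$ be any finite set of groups. For a function $S$ from $\mathcal L$ to the subsets of $\Nb$, the following are equivalent.
\begin{enumerate}
\item[(i)] There is a normed ring $R$ with $S_R=S$ on $\mathcal L$.
\item[(ii)] There is an $H_\infty$-normed ring $R$ with $S_R=S$ on $\mathcal L$.
\item[(iii)] The function $S$ takes values in Hahn sets and is allowable.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Proposition~\ref{prop:necessary}. Given (iii), form the finite product
\[
R=\prod_{H\in\mathcal L}\ \prod_{A\in\cA(S(H))}\Psi_H(A).
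\]
The support of $\Phi^LR$ is the union of the supports of its factors. For $L\in\mathcal L$, the factors with $H=L$ show that $S(L)\subseteq S_R(L)$. Conversely, Theorem~\ref{thm:cofree} shows that $S_R(L)$ is a union of sets $(\supp A)[B]$ with $A\in\cA(S(H))$ and $H\reach{B}L$. Each of these is contained in $S(H)[B]$, and hence in $S(L)$.
\end{proof}

\begin{corollary}\label{cor:smith}
In either setting, consider the statement that $n\in S_R(H)$ implies $m\in S_R(L)$ for all normed rings $R$. It holds exactly in the following two cases.
\begin{enumerate}
\item[(i)] Both $m$ and $n$ are finite, and $H\reach{B}L$ for some $B$ of rank at most $n-m$.
\item[(ii)] We have $m=n=\infty$, and $H\reach{B}L$ for some elementary abelian $B$.
\end{enumerate}
The same is true for $H_\infty$-normed rings.
\end{corollary}

\begin{proof}
The statement holds in these cases by Proposition~\ref{prop:necessary}. In every other case, Theorem~\ref{thm:cofree} shows that it fails for $\Psi_H(E_n)$ if $n$ is finite, and for $\Psi_H(H\F_p)$ if $n=\infty$.
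\end{proof}

\subsection{Infinite families of groups}\label{sec:infinite}

For the rest of this section we work in the global setting. Geometric fixed points do not commute with infinite products, so the proof of Theorem~\ref{thm:main} extends to an infinite family only if the vanishing in Proposition~\ref{prop:upper} is uniform. This is the case for abelian groups.

\begin{proposition}\label{prop:abelian}
Every allowable function $S$ on the class of finite abelian groups is the restriction of $S_R$ for a normed ring $R$.
\end{proposition}

\begin{proof}
Let $D$ be the product of the diagrams $A^{\cC(-,H)}$, where $H$ runs over the isomorphism classes of abelian groups and $A\in\cA(S(H))$. Put $R=\rho(D)$. The counit $\Phi R\to D$ shows that $S(L)\subseteq S_R(L)$ for abelian $L$.

For the reverse inclusion, we may assume that $S(L)\ne\Nb$. Fix $K\le L$, and put $Q=L/K$. By Proposition~\ref{prop:rho}, it suffices to show that $\supp D(K)^{\tau Q}\subseteq S(L)$. If $Q$ is not a $p$-group, then $D(K)^{\tau Q}=0$. Indeed, $D(K)$ is $p$-local, so the transfer of $1$ from a Sylow $p$-subgroup is a unit in $\pi_0D(K)^{hQ}$.

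Suppose that $Q$ is a $p$-group of rank $r$. The spectrum $D(K)$ is a product of spectra $A^{F_f}$. By Lemma~\ref{lem:orbits}(i), each $f\colon\Gamma\to Q$ that occurs is a surjection of abelian groups. So $\Gamma$ has a $p$-subgroup $B$ of rank $r$ with $f(B)=Q$. Lemma~\ref{lem:orbits}(ii) and allowability give $(\supp A)[B]\subseteq S(L)$. It follows that $MU_{(p)}$ does not occur, and that $E_n$ occurs only when every $m$ with $0\le m\le n-r$ lies in $S(L)$. Thus only finitely many test rings occur, and we may treat each one separately.

The product of the factors with $A=E_n$ contributes an algebra over $E_n^{\tau Q}$. By Lemma~\ref{lem:flat}, or directly if $n=0$, its support lies in $S(L)$.

The product of the factors with $A=H\F_p$ contributes an $H\F_p$-algebra, which we must show is zero if $\infty\notin S(L)$. In this case Lemma~\ref{lem:orbits}(ii) shows that the $p$-torsion subgroup $\Gamma[p]$ never surjects onto $Q$. So there is a nontrivial character $\chi$ of $Q$ for which $\chi\circ f$ vanishes on $\Gamma[p]$. Then $\chi\circ f$ is the $p$th power of a character of $\Gamma$, and its mod $p$ Euler class is zero. Hence $e=0$ in every $H^*(B\Gamma)$ that occurs, and so $e=0$ in their product. The contribution vanishes by \eqref{eq:tau}.
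\end{proof}

For general finite groups, the vanishing is not uniform, and this produces constraints on every ring.

\begin{theorem}\label{thm:infinite}
Use the maximal global transfer system. There are finite groups $L$ and $H_1,H_2,\dots$ such that
\begin{enumerate}
\item[(i)] $L$ is not a subquotient of $H_j\times B$ for any $j$ and any elementary abelian $p$-group $B$, and
\item[(ii)] if $R$ is a $G_\infty$-ring with $\infty\in S_R(H_j)$ for infinitely many $j$, then $\infty\in S_R(L)$.
\end{enumerate}
Consequently, there is an allowable function on the class of all finite groups that is not of the form $S_R$.
\end{theorem}

\begin{proof}
Choose a prime power $q_0\equiv1\pmod p$, and let $K=SL_p(\F_{q_0^p})$. This group is perfect, and its center has order $p$. Let $\sigma$ be the automorphism that raises matrix entries to the power $q_0$. It has order $p$ and fixes the center. It is not inner, because it does not preserve traces. Put $L=K\rtimes\langle\sigma\rangle$.

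Let $(N_j,\varepsilon_j,Z_j)$ be as in Proposition~\ref{prop:groups}, and let $N_j$ act on $K$ through $\varepsilon_j\colon N_j\to\langle\sigma\rangle$. Put $P_j=K\rtimes N_j$. Both $Z(K)$ and $Z_j$ are central of order $p$ in $P_j$. Let $H_j$ be the quotient of $P_j$ that identifies them along a chosen isomorphism. Then $K$ and $N_j$ embed in $H_j$, and $H_j/K$ is a $p$-group.

To prove (i), suppose that $P\le H_j\times B$ and that $\pi\colon P\to L$ is surjective. The quotient $P/(P\cap K)$ is a $p$-group, and hence so is $L/\pi(P\cap K)$. Since $K$ is perfect, $\pi(P\cap K)$ contains $K\le L$. Comparing orders, we see that $P$ contains $K$ and that $\pi$ maps it isomorphically onto $K\le L$. In particular, $\ker\pi$ meets $K$ trivially and centralizes it.

Choose $g\in P$ with $\pi(g)=\sigma$, and write $g=(kx,b)$ with $k\in K$, $x\in N_j$, and $b\in B$. Conjugation by $g$ is not an inner automorphism of $K$, so $x\notin\ker\varepsilon_j$. Since $b^p=1$, we have $g^p=k'x^p$ for some $k'\in K$. Both $g^p\in\ker\pi$ and $x^p\in\ker\varepsilon_j$ centralize $K$, so $k'\in Z(K)=Z_j$. Therefore $x^{p^2}=g^{p^2}$ lies in $\ker\pi$. By Proposition~\ref{prop:groups}(i), $\ker\pi$ contains $Z_j\le K$, which is a contradiction.

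To prove (ii), let $J$ be the set of $j$ with $\infty\in S_R(H_j)$. For $j\in J$, choose a unital map $\Phi^{H_j}R\to H\F_p$, as in the proof of Proposition~\ref{prop:lower}. Applying Lemma~\ref{lem:norm} to $K\trianglelefteq P_j\to H_j$ gives an $N_j$-equivariant unital map
\[
\Phi^KR\longrightarrow\Phi^{H_j}R\longrightarrow H\F_p,
\]
with trivial action on the target. The extension $P_j\to N_j$ is the pullback of $L\to C_p$ along $\varepsilon_j$, so $N_j$ acts on $\Phi^KR$ through $C_p=L/K$. By adjunction, we obtain a $C_p$-equivariant unital map $\Phi^KR\to H\F_p^{F_{\varepsilon_j}}$. Taking the product over $J$ and using \eqref{eq:borel}, we obtain a unital map
\[
\Phi^LR\longrightarrow(\Phi^KR)^{\tau C_p}\longrightarrow\Big(\prod_{j\in J}H\F_p^{F_{\varepsilon_j}}\Big)^{\tau C_p}.
\]
The target is an $H\F_p$-algebra. Its homotopy is obtained by inverting $y$ in the graded ring $\prod_{j\in J}H^{-*}(BN_j)$. Since $J$ is infinite, Proposition~\ref{prop:groups}(ii) shows that $y$ is not nilpotent in this ring. So the target is nonzero, and Lemma~\ref{lem:unital} gives $\infty\in S_R(L)$.

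For the last claim, put $S(H)=\{\infty\}$ if $H$ is a subquotient of some $H_j\times B$ with $B$ an elementary abelian $p$-group, and $S(H)=\emptyset$ otherwise. This function is allowable. By (i) and (ii), it is not of the form $S_R$.
\end{proof}

By (i) and Theorem~\ref{thm:cofree}, the ultra-commutative ring $\prod_{i\le j}\Psi_{H_i}(H\F_p)$ has vanishing geometric fixed points at $L$. This completes the proof of the third theorem in the introduction.

\section{Examples}\label{sec:examples}

In this section we make the classification explicit in several cases. We write $h(H)$ for the height of $\Phi^HR$.

\subsection{Minimal and saturated transfer systems}
For the minimal transfer system on $G$, we have $H\reach{B}L$ only when $B$ is trivial and $L$ is conjugate to $H$. So the $H_\infty$-ring $G$-spectra of \cite{BGS} realize every conjugation-invariant family of Hahn sets.

A transfer system is \emph{saturated} if $K\adm H$ and $K\le L\le H$ imply $L\adm H$. The maximal transfer system is an example. Since $S[B]\subseteq S$ for every Hahn set $S$, the only constraint in the saturated case is that $S_R(H)\subseteq S_R(L)$ for $L\adm H$. In the equivariant setting, blueshift therefore gives new constraints only when saturation fails.

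\subsection{The cyclic group of order $p^2$}
There are five transfer systems on $C_{p^2}$. Writing $h_i=h(C_{p^i})$, Theorem~\ref{thm:main} gives the following complete list of constraints on heights.
\[
\begin{array}{l|l}
\text{proper admissible inclusions}&\text{constraints}\\\hline
\text{none}&\text{none}\\
e\adm C_p&h_0\ge h_1\\
C_p\adm C_{p^2}&h_1\ge h_2\\
e\adm C_p,\ e\adm C_{p^2}&h_0\ge h_1,\quad h_0\ge h_2,\quad h_1\ge h_2-1\\
\text{all}&h_0\ge h_1\ge h_2
\end{array}
\]
The fourth row is the proposition in the introduction. The ring $\Psi_{C_{p^2}}(E_n)$ for that transfer system has heights $(n,n-1,n)$, so its $E_\infty$-structure admits no refinement with all norms when $n\ge0$.

\subsection{The dihedral and quaternion groups}
Let $p=2$. The central products $D_8\circ C_4$ and $Q_8\circ C_4$ are isomorphic. So each of $D_8$ and $Q_8$ is a subquotient of the product of the other with $C_4$. Every $G_\infty$-ring therefore satisfies
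\[
h(D_8)\ge h(Q_8)-1\qquad\text{and}\qquad h(Q_8)\ge h(D_8)-1.
\]
Neither group is a subquotient of the other, so both inequalities are sharp for ultra-commutative rings.

This relation depends on the norms. For the minimal global transfer system, $H\reach{B}L$ means that $L$ is a quotient of $H\times B$. The centers of $D_8$ and $Q_8$ lie in their Frattini subgroups, so neither group is a quotient of the product of the other with an abelian group. Thus the two heights are independent for $E_\infty$-rings in global spectra.

\subsection{Global $KU$ and Artin induction}
Let $R$ be a $G_\infty$-ring and $B$ be an abelian $p$-group. The ring $\pi_0\Phi^{H\times B}R\otimes\Q$ is the quotient of $\pi_0^{H\times B}R\otimes\Q$ by the transfers from proper subgroups. If these transfers span, then Proposition~\ref{prop:necessary} gives
\[
h(H)<\rk B.
\]
So a rational induction theorem in degree zero bounds the heights of the geometric fixed points. For global $KU$, Artin's theorem says that the transfers span for every noncyclic group. Taking $B$ to be trivial, $C_p$, and $C_p^2$ in turn gives $h(H)=-1$ for noncyclic $H$, $h(H)\le0$ when $p$ divides $|H|$, and $h(H)\le1$ in general. These bounds are attained, since $\Phi^{C_k}KU$ has coefficients $\Z[1/k,\zeta_k][\beta^{\pm1}]$.

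\subsection{Morava $E$-theory}
For the maximal global transfer system, \eqref{eq:rho} and the argument of Lemma~\ref{lem:orbits}(i) identify the coefficients of the cofree ring:
\[
\pi_{-*}^L\Psi_H(E_n)\cong\prod_{(\Delta)}E_n^*\big(BW_{L\times H}\Delta\big).
\]
The product runs over the conjugacy classes of subgroups $\Delta\le L\times H$ with $\Delta\cap L=e$. If $H$ is trivial, this is Borel equivariant Morava $E$-theory. Theorem~\ref{thm:cofree} then says that its height at an abelian $p$-group $L$ of rank at most $n$ is $n-\rk L$, as in \cite{BHN}. For general $H$, we obtain an ultra-commutative ring of height $n$ at $H$ whose height at every other group is as small as this allows.

\end{document}
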